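\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Quo}{\mathsf{Quo}_f}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\LAN}{\mathbf{LAN}}
\newcommand{\LPV}{\mathbf{LPV}}
\newcommand{\PF}{\mathbf{PFMon}}
\newcommand{\Free}{\mathbf{Free}}
\newcommand{\one}{\mathbf{1}}
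\newcommand{\epito}{\twoheadrightarrow}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Eilenberg and Reiterman Theorems beyond Preduality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Urbat proved that, for predual varieties of algebras, local varieties of languages, local pseudovarieties of monoids and finitely generated profinite monoids form isomorphic opfibrations. We determine what holds without preduality. The first isomorphism holds for every finite first-order structure of outputs. This yields an Eilenberg theorem for every set of total or partial operations on a finite set. There are continuum many such theorems, whereas predual pairs provide only finitely many for each output set. The second isomorphism can fail, and we give a necessary and sufficient condition for it under two hypotheses on the outputs. In particular, the varieties of languages closed under the operations of a finite algebra are all definable by profinite identities if and only if every nonempty subalgebra has a near-unanimity polynomial.
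\end{abstract}

\section{Introduction}

Eilenberg's variety theorem~\cite{Eil} is the standard tool for classifying regular languages algebraically. It matches \emph{varieties of languages}, the classes of regular languages closed under boolean operations, derivatives and preimages of monoid morphisms, with \emph{pseudovarieties}, the classes of finite monoids closed under submonoids, quotients and finite products. Reiterman's theorem~\cite{Rei} adds a third description, by profinite identities.

When the boolean operations are replaced by others, the monoids need more structure. Union and intersection lead to ordered monoids (Pin~\cite{Pin}), union alone to idempotent semirings (Pol\'ak~\cite{Pol}), and linear combinations to algebras over a field (Reutenauer~\cite{Reu}). Birkmann, Milius and Urbat~\cite{BMU}, building on Kl\'ima and Pol\'ak~\cite{KP}, used lattice bimodules for the case of no operations. Inoue and Komatsu~\cite{IK} treated languages with values in a lattice. There are also versions with restricted morphisms (Straubing~\cite{Str}) and \emph{local} versions over a fixed alphabet (Gehrke, Grigorieff and Pin~\cite{GGP}).

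Ad\'amek, Milius, Myers and Urbat~\cite{AMMU1,AMMU2} derived several of these results from a pair $\C$, $\D$ of locally finite varieties that are \emph{predual}, meaning that their finite members form dual categories. In that setting Chen and Urbat~\cite{CU} organised local varieties of languages, local pseudovarieties of $\D$-monoids and finitely generated profinite $\D$-monoids into three opfibrations over the category of free $\D$-monoids:
\[
\xymatrix{
\LAN\ar[dr]_{p} & \LPV\ar[l]_{\Rec}\ar[d]^{q}\ar[r]^-{\Lim} & \PF\ar[dl]^{q'}\\
& \Free &
}
\]
Their main theorem says that both horizontal functors are isomorphisms. The theorems of Eilenberg and Reiterman follow by taking global sections. Urbat, Ad\'amek, Chen and Milius~\cite{UACM} later replaced monoids by algebras for a monad, keeping the predual pair. Salamanca~\cite{Sal} also starts from a given duality. Boja\'nczyk~\cite{Boj} and Blumensath~\cite{Blu} treat monads with the boolean or lattice operations, and Beohar, Cruchten and Struth~\cite{BCS} study recognition and syntactic quotients by means of fibrations.

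This work leaves two questions:
\begin{enumerate}
\item Which operations on languages admit a variety theorem?
\item For which of them can the varieties be described by profinite identities?
\end{enumerate}
We start from a first-order structure $O$ of outputs, with any operations and relations. In place of $\C$ we use the \emph{partial} morphisms from powers of $O$ to $O$, an idea taken from natural duality theory~\cite{CD} and from the Galois connection between operations and relations~\cite{Gei}. The first question then has a complete answer (Theorems~\ref{thm:main} and~\ref{thm:G}):
\begin{quote}
\emph{The functor $\Rec$ is an isomorphism for every finite structure $O$. Hence every set of total or partial operations on a finite set has a variety theorem.}
\end{quote}
Local finiteness, commutativity of the operations and surjectivity of epimorphisms are not needed. For infinite outputs we give a necessary and sufficient condition, and the result extends to monads as in~\cite{UACM}. To measure the gain, we show that predual pairs give only finitely many variety theorems for each finite output set, as was expected in~\cite[Section~VI]{AMMU2}. Arbitrary operations give continuum many, already for ordinary regular languages.

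The proof of the first isomorphism is short once the definitions are in place. Most of our work concerns the functor $\Lim$, which need not be an isomorphism. We characterise when it is one for the \emph{entropic} and \emph{based} structures defined below, a class containing all examples of~\cite{CU}. If the closure operations are total, the condition is that finitely many relations of $O$ suffice (Corollary~\ref{cor:three}). For global sections this answers the second question for all total operations (Theorem~\ref{thm:NU}):
\begin{quote}
\emph{Let $(O,G)$ be a finite algebra. The varieties of $O$-valued languages closed under $G$ are all definable by profinite identities if and only if every nonempty subalgebra has a near-unanimity polynomial.}
\end{quote}
The arity of that polynomial determines the optimal arity of the identities. Sufficient conditions for a Reiterman theorem with relations were given by Pin and Weil~\cite{PW} and by Ad\'amek, Chen, Milius and Urbat~\cite{ACMU}, and our positive direction is a compactness argument of the same kind. The converse directions are new to our knowledge. All proofs are in the appendix.

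\section{Preliminaries}

We fix a signature of finitary operation symbols and of relation symbols of finite positive arity. Morphisms of structures preserve operations and relations. A \textbf{substructure} carries the induced relations, an \textbf{embedding} is an isomorphism onto a substructure, and a \textbf{quotient} is a surjective morphism. The empty product $\one$ is a point at which all relations hold. Every morphism $h$ is a quotient $\im(h)$ followed by an embedding. We use the \textbf{fill-in property}: if $mh=pe$ with $m$ an embedding and $e$ a quotient, then $h=de$ for a morphism $d$.

\begin{assumptions}
$\D$ is a class of structures closed under isomorphisms, substructures and products, and $\Out\subseteq\D$ is a set of structures called \textbf{outputs}. We write $\D_f$ for the class of structures that embed into a finite product of outputs.
\end{assumptions}

If only a structure $O$ is specified, then $\Out=\{O\}$ and $\D$ consists of the structures that embed into a power of $O$.

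\subsection{Closure operations}

\begin{definition}
A \textbf{closure operation} is a morphism $g\colon A\to O_0$, where $A$ is a substructure of $O_1\times\dots\times O_n$ with $n\ge0$ and $O_0,\dots,O_n\in\Out$. A set $V$ of morphisms from a structure $X$ to outputs is \textbf{closed} if it contains $g\tup{L_1,\dots,L_n}$ whenever $L_i\in V$ and $\tup{L_1,\dots,L_n}$ takes its values in the domain of the closure operation $g$. A single output $O$ is \textbf{injective} if every closure operation with nonempty domain extends to a total one.
\end{definition}

Quotients of $X$ are taken up to isomorphism, with $e\le e'$ if $e$ factors through $e'$. The join of $e$ and $e'$ is $\im\tup{e,e'}$. For $e\colon X\epito A$ put
\[
\Rec(e)=\{\,pe\mid p\text{ is a morphism from $A$ to an output}\,\}.
\]
The following lemma takes over the role of preduality.

\begin{lemma}\label{lem:key}
Let $e\colon X\epito A$ be a quotient with $A\in\D_f$.
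\begin{enumerate}
\item If $\tup{m_1,\dots,m_n}$ embeds $A$ into a product of outputs, then $\Rec(e)$ is the closed set generated by $m_1e,\dots,m_ne$.
\item A morphism $h\colon X\to B$ with $B\in\D_f$ factors through $e$ iff $ph\in\Rec(e)$ for every morphism $p$ from $B$ to an output.
\item $\Rec$ is an isomorphism from the poset of quotients of $X$ in $\D_f$ onto the poset of finitely generated closed sets.
\end{enumerate}
\end{lemma}

Let $G$ be a set of partial operations on a finite set $O$. A relation on $O$ is \textbf{$G$-invariant} if it is closed under coordinatewise application of members of $G$, whenever the result is defined. We write $O_G$ for the structure with no operations and all $G$-invariant relations. The next fact goes back to Geiger~\cite{Gei}.

\begin{proposition}\label{prop:geiger}
A set of maps from a nonempty set to $O$ is closed under $G$ iff it is closed under the closure operations of $O_G$. If $G$ consists of total operations, then every closure operation with nonempty domain is the restriction of a term operation of $(O,G)$, so $O_G$ is injective.
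\end{proposition}

In the setting of~\cite{CU}, $\C$ is a locally finite variety of algebras and $\D$ is a predual locally finite variety of possibly ordered algebras. The order counts as one relation symbol. The algebras $O_\D\in\D$ and $O_\C\in\C$ are dual to the one-generated free algebras of $\C$ and $\D$, respectively, and may be taken to have the same underlying set.

\begin{proposition}\label{prop:predual}
Suppose that $\C$ and $\D$ are predual and that epimorphisms in $\D$ are surjective. Take $\Out=\{O_\D\}$. Then $\D_f$ is the class of finite algebras in $\D$, the output is injective, and the total closure operations are the term operations of $O_\C$.
\end{proposition}

\subsection{$\D$-monoids and local varieties of languages}

A \textbf{$\D$-monoid} is a member of $\D$ with a monoid structure whose translations $x\mapsto uxv$ are morphisms. Morphisms of $\D$-monoids preserve both structures. Since $\D$-monoids are closed under products and submonoids, every finite set $\Sigma$ has a free $\D$-monoid $F\Sigma$. Let $\Quo(\Sigma)$ be the join-semilattice of $\D$-monoid quotients $F\Sigma\epito M$ with $M\in\D_f$.

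\begin{definition}
A \textbf{language} over $\Sigma$ is a morphism $L$ from $F\Sigma$ to an output. It is \textbf{recognisable} if $L\in\Rec(e)$ for some $e\in\Quo(\Sigma)$. Its \textbf{derivatives} are the languages $x\mapsto L(uxv)$ with $u,v\in F\Sigma$. A \textbf{local variety} over $\Sigma$ is a closed set of recognisable languages that is closed under derivatives. A \textbf{local pseudovariety} over $\Sigma$ is an ideal of $\Quo(\Sigma)$, that is, a nonempty directed lower set.
\end{definition}

\begin{lemma}\label{lem:deriv}
A quotient $e\colon F\Sigma\epito A$ of structures with $A\in\D_f$ carries a quotient of $\D$-monoids iff $\Rec(e)$ is closed under derivatives.
\end{lemma}

By Lemmas~\ref{lem:key} and~\ref{lem:deriv}, the following condition says that every recognisable language has a syntactic $\D$-monoid in $\D_f$.
\begin{quote}
(S)\quad For every recognisable language $L$, the least local variety containing $L$ is finitely generated as a closed set.
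\end{quote}

\begin{proposition}\label{prop:S}
Condition \textup{(S)} holds in each of the following cases:
\begin{enumerate}
\item there is a single output, and it is finite;
\item all outputs are finite, and there are finitely many relation symbols;
\item $\D$ is the class of modules over a commutative Noetherian ring $R$, and $\Out=\{R\}$.
\end{enumerate}
\end{proposition}

A structure $O$ is \textbf{entropic} if each of its operations $O^n\to O$ is a morphism. This holds for $O_G$, and it is assumed of $O_\D$ in~\cite{CU}. A map on $\Sigma^*$ is \textbf{regular} if it factors through a morphism into a finite monoid.

\begin{proposition}\label{prop:words}
Let $O$ be the only output, and let it be finite and entropic. Restriction to words is a bijection from recognisable languages onto regular maps $\Sigma^*\to O$. It identifies local varieties with the sets of regular maps closed under the closure operations and under derivatives by words. If there are no operation symbols and $|O|\ge2$, then $F\Sigma$ is carried by $\Sigma^*$, and the morphisms $F\Sigma\to F\Delta$ are the ordinary monoid morphisms.
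\end{proposition}

By Propositions~\ref{prop:predual} and~\ref{prop:words}, our definitions agree with those of~\cite{CU} in the setting of that paper.

\section{Fibrations without Duality}

The base category $\Free$ has finite sets as objects and $\D$-monoid morphisms $F\Sigma\to F\Delta$ as morphisms $\Sigma\to\Delta$. A functor $H$ from $\Free$ to posets determines an opfibration by the Grothendieck construction. Its objects are the pairs $(\Sigma,x)$ with $x\in H\Sigma$, and its morphisms $(\Sigma,x)\to(\Delta,y)$ are the $f$ with $Hf(x)\le y$. A \textbf{global section} is a right inverse of the projection to $\Free$.

\subsection{Local pseudovarieties as an opfibration}

For $f\colon F\Sigma\to F\Delta$ and a local pseudovariety $P$ over $\Sigma$, put
\[
f_\sharp P=\{\,e\in\Quo(\Delta)\mid \im(ef)\in P\,\}.
\]
The map $e\mapsto\im(ef)$ preserves finite joins, so $f_\sharp P$ is an ideal. Moreover $\im(egf)=\im(\im(eg)f)$, so $(gf)_\sharp=g_\sharp f_\sharp$. Ordering local pseudovarieties by reverse inclusion, we obtain an opfibration.

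\begin{definition}
The category $\LPV$ has as objects the pairs $(\Sigma,P)$ with $P$ a local pseudovariety over $\Sigma$. Its morphisms $(\Sigma,P)\to(\Delta,Q)$ are the $f\colon F\Sigma\to F\Delta$ with $Q\subseteq f_\sharp P$. The projection to $\Free$ is denoted by $q$.
\end{definition}

A \textbf{pseudovariety of $\D$-monoids} is a class of finitely generated $\D$-monoids in $\D_f$ that is closed under quotients in $\D_f$ and under finitely generated submonoids of finite products. In the cases of Proposition~\ref{prop:S}, every $\D$-monoid in $\D_f$ is finitely generated, so this is the usual notion.

\begin{theorem}\label{thm:sections}
Pseudovarieties $\V$ of $\D$-monoids correspond bijectively to global sections of $q$. The section of $\V$ sends $\Sigma$ to the set of quotients of $F\Sigma$ with codomain in $\V$.
\end{theorem}

\subsection{Local varieties of languages as an opfibration}

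\begin{definition}
The category $\LAN$ has as objects the pairs $(\Sigma,V)$ with $V$ a local variety over $\Sigma$. Its morphisms $(\Sigma,V)\to(\Delta,W)$ are the $f\colon F\Sigma\to F\Delta$ such that $Lf\in V$ for all $L\in W$. A \textbf{variety of languages} is a global section of the projection $p\colon\LAN\to\Free$.
\end{definition}

Thus a variety of languages is a family of local varieties closed under preimages. For a local pseudovariety $P$, the directed union $\Rec(P)=\bigcup_{e\in P}\Rec(e)$ is a local variety.

\begin{theorem}\label{thm:main}
The map $P\mapsto\Rec(P)$ defines a full embedding $\Rec\colon\LPV\to\LAN$ over $\Free$. It is an isomorphism iff \textup{(S)} holds. In that case $p$ and $q$ are isomorphic opfibrations, and varieties of languages correspond bijectively to pseudovarieties of $\D$-monoids. This applies in particular to every finite structure $O$.
\end{theorem}

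The result is not tied to monoids. Let $S$ be a finite set of sorts, and let $T$ be a monad on $\D^S$ that preserves sortwise surjections. Let $F\Sigma$ now be the free $T$-algebra on a finite $S$-sorted set $\Sigma$. Following~\cite{UACM}, a \textbf{unary presentation} of $F\Sigma$ is a set of morphisms $u\colon(F\Sigma)_s\to(F\Sigma)_t$ with the following property: a quotient $e$ of $F\Sigma$ in $\D_f^S$ carries a quotient of $T$-algebras iff $e_tu$ factors through $e_s$ for all these $u$. A language is a morphism from one sort of $F\Sigma$ to an output, and its derivatives are the composites $Lu$. Closed sets are taken sortwise.

\begin{theorem}\label{thm:monad}
Given a unary presentation of each $F\Sigma$, Proposition~\ref{prop:S} and Theorems~\ref{thm:sections} and~\ref{thm:main} hold for $T$-algebras in place of $\D$-monoids.
\end{theorem}

For predual varieties this is the variety theorem of~\cite{UACM}, for all finite alphabets and all finite algebras. There the languages of the different sorts are bundled into tuples.

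\section{Profinite Monoids and Their Identities}

We return to monoids. Throughout this section there is a single output $O$, and it is finite.

A \textbf{profinite $\D$-monoid} is a cofiltered limit of discrete $\D$-monoids in $\D_f$. Its operations, relations and topology are defined coordinatewise. A local pseudovariety $P$ has a limit $X_P$, and the canonical morphism $\eta_P\colon F\Sigma\to X_P$ has dense image. For $P=\Quo(\Sigma)$ we write $\widehat{F\Sigma}$, and we denote continuous extensions to $\widehat{F\Sigma}$ by a hat.

As in~\cite{CU}, the objects of $\PF$ are the continuous quotients $\widehat{F\Sigma}\epito X$ onto profinite $\D$-monoids, up to isomorphism. Its morphisms are the $f\colon F\Sigma\to F\Delta$ such that $\widehat f$ descends to a continuous morphism between the quotients. Then $P\mapsto X_P$ defines a functor $\Lim\colon\LPV\to\PF$ over $\Free$.

\subsection{Local pseudovarieties vs.\ profinite monoids}

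\begin{definition}
Let $2\le k\le\infty$.
\begin{enumerate}
\item A \textbf{$k$-morphism} is a map preserving all operations and all relations of arity at most $k$.
\item For finite $k$, the structure $O$ is \textbf{$k$-bounded} if every $k$-morphism from a member of $\D_f$ to $O$ is a morphism. It is \textbf{bounded} if it is $k$-bounded for some finite $k$.
\item A \textbf{$k$-defect} is a sequence of quotients $X_1\twoheadleftarrow X_2\twoheadleftarrow\cdots$ in $\D_f$ with a map $c\colon X_1\to O$, such that the induced map $\Lim_nX_n\to O$ is a $k$-morphism but no induced map $X_n\to O$ is a morphism. A \textbf{defect} is an $\infty$-defect.
\item A \textbf{loop} of $X$ is the value of a morphism $\one\to X$. The structure $O$ is \textbf{based} if every nonempty member of $\D_f$ has a loop. It is \textbf{reflexive} if every element of $O$ is a loop.
\end{enumerate}
\end{definition}

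Relation symbols with the same interpretation in $O$ agree on all of $\D_f$. Hence $O$ is bounded iff finitely many of its relations, together with its operations, determine the morphisms from members of $\D_f$ to $O$. Reflexive structures are based, and so are entropic structures with a nullary operation. This covers the outputs for sets, posets, semilattices with $0$ and vector spaces.

\begin{lemma}\label{lem:compact}
Let $c\colon\Lim_iX_i\to O$ be a continuous $k$-morphism, where $(X_i)$ is a codirected system of quotients in $\D_f$.
\begin{enumerate}
\item If $k$ is finite, then $c$ factors through a $k$-morphism $X_i\to O$.
\item If $O$ has no $k$-defect, then $c$ factors through a morphism $X_i\to O$.
\end{enumerate}
For finite $k$, the structure $O$ has no $k$-defect iff it is $k$-bounded.
\end{lemma}

\begin{theorem}\label{thm:lim}
The functor $\Lim$ is surjective on objects. If $O$ has no defect, it is an isomorphism of opfibrations. If $O$ is entropic, based and has a defect, then two distinct local pseudovarieties over a two-letter alphabet have the same limit.
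\end{theorem}

For the last claim we encode a defect in regular languages, using the $2$-adic ratio $i/(i+j)$ of the words $ba^iba^jb$. A context or a substitution either leaves this ratio unchanged or erases all information about it.

For total closure operations the criterion becomes finitary.

\begin{theorem}\label{thm:bounded}
A bounded structure has no defect. Conversely, an injective structure without a defect is bounded.
\end{theorem}

The first statement is the familiar argument behind the Duality Compactness Theorem of Willard and Z\'adori, see~\cite[Theorem~2.2.11]{CD}.

\begin{corollary}\label{cor:three}
Let $O$ be finite, entropic, based and injective. Then $\Rec$ and $\Lim$ are both isomorphisms iff $O$ is bounded.
\end{corollary}

In the setting of~\cite{CU} there is at most one relation symbol, so the output is bounded. The main theorem of that paper is therefore a special case of Theorems~\ref{thm:main}, \ref{thm:lim} and~\ref{thm:bounded}.

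\begin{example}\label{ex:sharp}
Injectivity cannot be dropped from Theorem~\ref{thm:bounded}, and the assumption that $O$ is based cannot be dropped from Theorem~\ref{thm:lim}.
\begin{enumerate}
\item Equip $\{0,1\}$ with the constant $0$, the ternary relation $x\wedge y=z$, and for each $n\ge2$ the relation
\[
R_n=\Big\{\,\big(\textstyle\bigwedge_{i\in I}x_i\big)_{I}\;\Big|\; x\in\{0,1\}^{n^2+1},\ x\ne(1,\dots,1)\Big\},
\]
where $I$ ranges over the subsets of $\{1,\dots,n^2+1\}$ with $1\le|I|\le n$. This structure is entropic and based. It has no defect, but it is not bounded.
\item Equip $\{0,1\}$ with the relations $Q_n=\{0\}\times\{1\}\times(\{0,1\}^n\setminus\{(0,\dots,0)\})$ for $n\ge1$. This entropic structure has a defect, but $\Lim$ is an isomorphism.
\end{enumerate}
\end{example}

\subsection{Pseudovarieties vs.\ profinite identities}

A \textbf{profinite identity} is a formula $R(t_1,\dots,t_m)$, where $t_i\in\widehat{F\Sigma}$ for some $\Sigma$ and $R$ is a relation symbol or equality. Its \textbf{arity} is $m$. A $\D$-monoid $M\in\D_f$ \textbf{satisfies} it if $R(\widehat ht_1,\dots,\widehat ht_m)$ holds in $M$ for every $\D$-monoid morphism $h\colon F\Sigma\to M$.

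\begin{theorem}\label{thm:reiterman}
Let $2\le k\le\infty$. If $O$ has no $k$-defect, then every pseudovariety of $\D$-monoids is definable by profinite identities of arity at most $k$. The converse holds if $O$ is reflexive, has no operations and has at least two elements.
\end{theorem}

By contrast, the description of pseudovarieties due to Eilenberg and Sch\"utzenberger~\cite{ES} never fails.

\begin{proposition}\label{prop:ES}
For every finite $O$ and every pseudovariety $\V$, there is a sequence of identities with terms in free $\D$-monoids such that a $\D$-monoid in $\D_f$ belongs to $\V$ iff it satisfies all but finitely many of them.
\end{proposition}

\section{Eilenberg-type Correspondences}

Let $G$ be a set of partial operations on a finite set $O$ with $|O|\ge2$. A \textbf{$G$-variety} is a class of regular maps $\Sigma^*\to O$, for all finite $\Sigma$, closed under derivatives, preimages of monoid morphisms, and pointwise application of members of $G$ whenever the result is everywhere defined. A \textbf{finite $O_G$-monoid} is a finite monoid with a structure that embeds into a power of $O_G$ and whose relations are stable under translations. Theorem~\ref{thm:main} and Propositions~\ref{prop:geiger} and~\ref{prop:words} give:

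\begin{theorem}[Variety Theorem for Arbitrary Operations]\label{thm:G}
For every $G$, the $G$-varieties correspond bijectively to the pseudovarieties of finite $O_G$-monoids. The same holds for their local versions.
\end{theorem}

For $G=\emptyset$ this is a one-sorted alternative to the theorem of~\cite{BMU}. Other instances are closure under complement alone and closure under disjoint union. Since $\Rec$ is an isomorphism over $\Free$, it restricts to every subcategory of $\Free$. This gives the corresponding theorems for Straubing's $\mathsf C$-varieties~\cite{Str} and for the fully invariant local varieties of~\cite{CU}.

Next we count these correspondences. A $G$-variety contains the constant map with value $o$ as soon as one of its members takes the value $o$. It is therefore natural to include the constants in $G$.

\begin{theorem}\label{thm:count}
Let $G$ contain all constants. Every $G$-variety is closed under a partial operation $g$ iff $g$ is a closure operation of $O_G$. Consequently, the number of distinct notions of $G$-variety, for $G$ containing all constants, is
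\begin{enumerate}
\item seven for total operations and $|O|=2$;
\item $2^{\aleph_0}$ for partial operations and $|O|=2$;
\item $2^{\aleph_0}$ for total operations and $|O|\ge3$.
\end{enumerate}
\end{theorem}

The predual method reaches only finitely many of them. The following theorem confirms the expectation stated in~\cite[Section~VI]{AMMU2}. It follows quickly from a theorem of Burris and Willard~\cite{BW}.

\begin{theorem}\label{thm:finite}
For each $n$ there are, up to equivalence of concrete categories, only finitely many predual pairs $\C$, $\D$ with $|O_\C|=n$.
\end{theorem}

For $O_G$, profinite identities can be read directly on languages. They have the form $R(t_1,\dots,t_m)$ with $R$ a $G$-invariant relation and $t_i$ profinite words over some $\Sigma$. A regular map $L\colon\Delta^*\to O$ satisfies such an identity if
\[
\big(\widehat L(u\,\widehat h(t_i)\,v)\big)_{i=1,\dots,m}\in R
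\qquad\text{for all monoid morphisms }h\colon\Sigma^*\to\Delta^*\text{ and all }u,v\in\Delta^*.
\]
An operation $t$ of arity at least $3$ is a \textbf{near-unanimity operation} if $t(x,\dots,x,y,x,\dots,x)=x$ for all $x$ and $y$ and every position of $y$. A \textbf{polynomial} of an algebra is a term operation of its expansion by all constants.

\begin{theorem}[Reiterman Theorem for Arbitrary Algebras]\label{thm:NU}
Let $G$ consist of total operations.
\begin{enumerate}
\item For $2\le k<\infty$, all $G$-varieties are definable by profinite identities of arity at most $k$ iff every nonempty subalgebra of $(O,G)$ has a $(k+1)$-ary near-unanimity polynomial.
\item All $G$-varieties are definable by profinite identities iff every nonempty subalgebra of $(O,G)$ has a near-unanimity polynomial.
\end{enumerate}
\end{theorem}

Near-unanimity enters through the theorem of Baker and Pixley~\cite{BP}. See Abbadini and P\v{r}enosil~\cite{AP} for its role in Stone-type dualities.

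\begin{rem}
For $O=\{0,1\}$, the condition says that union and intersection are both polynomials. So of the seven notions in Theorem~\ref{thm:count}, only those of Eilenberg and Pin can always be described by finitary relations between profinite words. For the notions of Pol\'ak and Reutenauer this is impossible, even with infinitely many identities of unbounded arity. Their descriptions in~\cite{CU} use elements of free profinite semirings and algebras instead.
\end{rem}

Finally, the other two cases of Proposition~\ref{prop:S} go beyond locally finite varieties.

\begin{theorem}\label{thm:nonlf}
\begin{enumerate}
\item Let $\D$ be any variety of algebras or ordered algebras, and let $\Out$ be a set of representatives of its finite members. Then varieties of languages correspond bijectively to pseudovarieties of finite $\D$-monoids.
\item Let $R$ be a commutative Noetherian ring. Consider the classes of $R$-rational series closed under derivatives, preimages of morphisms of free $R$-algebras, and linear maps from submodules of $R^n$ to $R$. They correspond bijectively to the pseudovarieties of $R$-algebras that embed, as modules, into some $R^n$.
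\end{enumerate}
\end{theorem}

For a field, the second statement is Reutenauer's theorem~\cite{Reu}. For $R=\mathbb Z$, the closure operations amount to integer linear combinations and exact division.

\section{Conclusions and Future Work}

The two isomorphisms of Chen and Urbat separate once preduality is dropped. The Eilenberg correspondence holds for all finite outputs. The Reiterman correspondence expresses a compactness property of the output, which for an arbitrary finite algebra of closure operations amounts to near-unanimity.

Two cases remain open. For outputs that are not entropic or not based, we have only a sufficient condition for $\Lim$ to be an isomorphism, and Example~\ref{ex:sharp} shows that it is not always necessary. Also, when $O$ has operations, our converse concerns local pseudovarieties only. Extending it to global sections would require an encoding of defects that survives the substitution of letters by arbitrary elements of $F\Sigma$.

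\appendix
\section{Proofs}

\subsection*{Proof of Lemma~\ref{lem:key}}
(1) If $\tup{p_ie}_i$ takes values in the domain of a closure operation $g$, then so does $\tup{p_i}_i$, because $e$ is surjective. Hence $g\tup{p_ie}_i=(g\tup{p_i}_i)e$, and $\Rec(e)$ is closed. Let $m=\tup{m_i}_i$. For a morphism $p$ from $A$ to an output, $g=pm^{-1}$ is a closure operation with domain $m[A]$, and $pe=g\tup{m_ie}_i$.

(2) Necessity is clear. For sufficiency, let $\tup{n_i}_i$ embed $B$ into a finite product of outputs. Write $n_ih=p_ie$ and apply the fill-in property.

(3) By (2), $e\le e'$ iff $\Rec(e)\subseteq\Rec(e')$. By (1), each $\Rec(e)$ is finitely generated, and the closed set generated by $L_1,\dots,L_n$ is $\Rec(\im\tup{L_1,\dots,L_n})$.\qed

\subsection*{Proof of Proposition~\ref{prop:geiger}}
Members of $G$ are closure operations of $O_G$, which gives one direction. Let $V$ be closed under $G$, and let $L=\tup{L_1,\dots,L_n}$, with $L_i\in V$, have its image $A$ inside the domain of a closure operation $g$. The set $R=\{p\in O^A\mid pL\in V\}$ is a $G$-invariant relation of arity $|A|$. It contains the $n$ coordinate projections, which means that the tuple listing $A$ satisfies $R$ in $O_G^n$. Hence $g|_A\in R$, that is, $gL\in V$. For the second claim, let $A$ be the domain of $g$, and apply the first to the set of restrictions to $A$ of $n$-ary term operations.\qed

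\subsection*{Proof of Proposition~\ref{prop:predual}}
Write $(-)^\partial$ for the dual equivalence and $\Phi n$ for the free $\C$-algebra on $n$ generators. Since $\Phi n$ is a coproduct of copies of $\Phi1$, we have $(\Phi n)^\partial\cong O_\D^n$. For finite $A\in\D$ there is a natural bijection $|A^\partial|\cong\C(\Phi1,A^\partial)\cong\D(A,O_\D)$. An $n$-ary term is a morphism $\Phi1\to\Phi n$, and under this bijection it acts by composition with its dual $O_\D^n\to O_\D$. Taking $A$ free on one generator shows that the total closure operations are the term operations of $O_\C$.

A surjection $\Phi n\epito A^\partial$ is a coequaliser of finite algebras. Its dual $A\to O_\D^n$ is an equaliser, hence an embedding. So $\D_f$ consists of all finite algebras.

By local finiteness, an epimorphism in $\D_f$ is an epimorphism in $\D$, hence surjective. By fill-in, every embedding $m$ in $\D_f$ is thus a strong monomorphism. Then $m^\partial$ is a strong epimorphism of finite algebras, hence surjective. Since $|m^\partial|\cong\D(m,O_\D)$, the output is injective.\qed

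\subsection*{Proof of Lemma~\ref{lem:deriv}}
By Lemma~\ref{lem:key}(2), $\Rec(e)$ is closed under derivatives iff every map $x\mapsto e(uxv)$ factors through $e$ by an endomorphism of $A$. This says that the kernel of $e$ is a monoid congruence and that the translations of the quotient monoid are morphisms.\qed

\subsection*{Proof of Proposition~\ref{prop:S}}
Let $L\in\Rec(e)$, where $e\colon F\Sigma\epito M$. The least local variety containing $L$ lies in $\Rec(e)$ and is the directed union of its finitely generated closed subsets. So it suffices to show that these subsets of $\Rec(e)$ satisfy the ascending chain condition. In case~1, $\Rec(e)$ is finite. In case~2, $M$ has finitely many quotients, and Lemma~\ref{lem:key}(3) applies. In case~3, $\Rec(e)\cong\mathrm{Hom}_R(M,R)$ is a Noetherian module and closed subsets are submodules.\qed

\subsection*{Proof of Proposition~\ref{prop:words}}
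Translations preserve the operations, so the substructure of $F\Sigma$ generated by the words is closed under multiplication. It is therefore all of $F\Sigma$, and restriction to words is injective. Restrictions of recognisable languages are clearly regular.

Conversely, let $h\colon\Sigma^*\to N$ be a morphism into a finite monoid, and let $p\colon N\to O$ be a map. Put $Y=O^N$. As $O$ is entropic, the endomorphisms of $Y$ form a substructure $E$ of $Y^Y$, and $E$ is a $\D$-monoid under composition. Define $\rho_n\in E$ by $\rho_n(y)(x)=y(xn)$. Then $n\mapsto\rho_n$ is a monoid morphism, and the morphism $E\to O$, $\alpha\mapsto\alpha(p)(1)$, sends $\rho_n$ to $p(n)$. So $ph$ extends to a recognisable language.

A tuple of languages takes values in a substructure iff it does so on words. The operations of $O$ are closure operations, and every derivative is obtained from derivatives by words by applying them. This proves the description of local varieties.

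If there are no operations, then $\Sigma^*\to F\Sigma$ is surjective. If $|O|\ge2$ it is injective, since regular maps separate words. The claim about morphisms follows by freeness.\qed

\subsection*{Proof of Theorem~\ref{thm:sections}}
Given $\V$, the sets $P_\Sigma$ of quotients with codomain in $\V$ are ideals. They form a section, because the codomain of $\im(ef)$ is a finitely generated submonoid of the codomain of $e$. The class $\V$ is recovered as the class of all codomains.

Conversely, let $(P_\Sigma)$ be a section and $\V$ its class of codomains. Let $e\colon F\Delta\epito M$ lie in $P_\Delta$. By freeness, every $h\colon F\Sigma\to M$ has the form $ef$, so $\im(h)\in P_\Sigma$. In particular, $P_\Sigma$ consists of all quotients with codomain in $\V$. The class $\V$ is closed under quotients in $\D_f$, since each $P_\Sigma$ is a lower set. If $M_1,\dots,M_n\in\V$ and $\tup{h_i}_i\colon F\Sigma\to\prod_iM_i$, then $\im\tup{h_i}_i=\bigvee_i\im(h_i)\in P_\Sigma$. So $\V$ is a pseudovariety.\qed

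\subsection*{Proof of Theorem~\ref{thm:main}}
Each $\Rec(e)$ is finitely generated and $P$ is directed. Hence Lemma~\ref{lem:key} gives, for $e\in\Quo(\Sigma)$,
\begin{equation}\label{eq:compact}
\Rec(e)\subseteq\Rec(P)\iff e\in P.
\end{equation}
Thus $\Rec$ is injective on objects. Let $f\colon F\Sigma\to F\Delta$ and $e\in\Quo(\Delta)$. By Lemma~\ref{lem:key}(1), $\Rec(\im(ef))$ is the closed set generated by the languages $Lf$ with $L\in\Rec(e)$. By~\eqref{eq:compact}, these languages all lie in $\Rec(P)$ iff $e\in f_\sharp P$. So $f$ is a morphism $(\Sigma,\Rec(P))\to(\Delta,\Rec(Q))$ iff $Q\subseteq f_\sharp P$, and $\Rec$ is a full embedding.

Assume (S), and let $V$ be a local variety. By Lemma~\ref{lem:key}(3), $P=\{e\in\Quo(\Sigma)\mid\Rec(e)\subseteq V\}$ is an ideal. For $L\in V$, the least local variety containing $L$ is $\Rec(e)$ for some quotient $e$ in $\D_f$. By Lemma~\ref{lem:deriv}, $e\in P$. Hence $V=\Rec(P)$.

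Conversely, suppose that the least local variety containing $L$ is $\Rec(P)$. Choose $e\in P$ with $L\in\Rec(e)$. By minimality $\Rec(P)=\Rec(e)$, which is finitely generated. So (S) holds if $\Rec$ is surjective. The remaining claims follow from Theorem~\ref{thm:sections} and Proposition~\ref{prop:S}.\qed

\subsection*{Proof of Theorem~\ref{thm:monad}}
Apply Lemma~\ref{lem:key} in each of the finitely many sorts. Lemma~\ref{lem:deriv} then follows from the definition of a unary presentation. The other proofs use only three further facts about $\D$-monoids:
\begin{enumerate}
\item finite products and images are formed on the underlying structures;
\item if $e$ is a surjective homomorphism and $de$ is a homomorphism, then so is the morphism $d$;
\item homomorphisms out of $F\Sigma$ lift along surjective homomorphisms.
\end{enumerate}
For $T$-algebras, the first two hold because $T$ preserves surjections, and the third holds by freeness.\qed

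\subsection*{Proof of Lemma~\ref{lem:compact}}
The limit projections are surjective. By compactness, $c$ factors through maps $c_i\colon X_i\to O$ for all large $i$, and these preserve the operations. Let $R$ be a relation of arity at most $k$. The finite sets $\{x\in R^{X_i}\mid c_i(x)\notin R^O\}$ form an inverse system with empty limit, so they are empty for all large $i$. Since $O$ carries only finitely many distinct relations of each arity, (1) follows.

In general, choose $i_1\le i_2\le\cdots$ so that every relation of arity at most $k$ is preserved by some $c_{i_n}$. The induced map on $\Lim_nX_{i_n}$ is then a $k$-morphism. If there is no $k$-defect, some $c_{i_n}$ is a morphism, which proves (2).

For finite $k$, a $k$-bounded structure has no $k$-defect by (1). Conversely, a $k$-morphism that is not a morphism gives a constant $k$-defect.\qed

\subsection*{Proof of Theorem~\ref{thm:lim}}
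For a local variety $V=\Rec(P)$, let $V^{(k)}$ be the set of recognisable languages of the form $c\eta_P$, where $c\colon X_P\to O$ is a continuous $k$-morphism. Clearly $V\subseteq V^{(k)}$.

\begin{lemma}\label{lem:hull}
The set $V^{(k)}$ is a local variety. If $(V_\Sigma)$ is a variety of languages, so is $(V_\Sigma^{(k)})$. If $O$ has no $k$-defect, then $V^{(k)}=V$. In all cases, the local pseudovarieties of $V$ and $V^{(\infty)}$ have the same limit.
\end{lemma}
\begin{proof}
By density, $\tup{c_i}_i$ and $\tup{c_i\eta_P}_i$ have the same image, so $V^{(k)}$ is closed. Translations of $X_P$ are continuous morphisms, which gives closure under derivatives. Morphisms of $\LPV$ induce continuous morphisms between the limits, which gives closure under preimages. The third claim is Lemma~\ref{lem:compact}(2).

Let $V^{(\infty)}=\Rec(P')$. The continuous extensions $X_{P'}\to O$ of the members of $V^{(\infty)}$ jointly reflect equality and all relations. Each of them factors, by a morphism, through the canonical quotient $X_{P'}\epito X_P$. This quotient is therefore an embedding, hence an isomorphism of profinite $\D$-monoids.
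\end{proof}

In the next two lemmas, $\Sigma=\{a,b\}$ and $X_1\twoheadleftarrow X_2\twoheadleftarrow\cdots$ is a sequence of quotients between nonempty members of $\D_f$. Its limit is $X_\infty$, with projections $\pi_n$. For a map $\varphi\colon\Sigma^*\to X_\infty$ we write $\varphi_n=\pi_n\varphi$.

\begin{lemma}\label{lem:rigid}
Let $z\in X_\infty$. There is a map $\varphi\colon\Sigma^*\to X_\infty$ such that, for every $n$, the map $\varphi_n$ is regular and there are words $w_x$, for $x\in X_n$, with the following properties:
\begin{enumerate}
\item $\varphi_n(w_x)=x$, and $\varphi_n(uw_xv)=\pi_nz$ whenever $uv\ne\varepsilon$;
\item for every monoid endomorphism $h$ of $\Sigma^*$ and all $u,v\in\Sigma^*$, the map $x\mapsto\varphi_n(u\,h(w_x)\,v)$ is constant or the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
Every nonempty compact metrisable space is a continuous image of the Cantor space. So there is a continuous surjection $\psi$ from the ring of $2$-adic integers onto $X_\infty$. Call a word \emph{special} if it has the form $ba^iba^jb$ with $i+j$ odd. Put
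\[
\varphi(ba^iba^jb)=\psi\Big(\frac{i}{i+j}\Big)\quad\text{for special words},\qquad\varphi(w)=z\quad\text{otherwise}.
\]
Fix $n$. For some $r\ge2$, the surjection $\pi_n\psi$ depends only on residues modulo $2^r$. On special words $\varphi_n$ thus depends only on $i$ and $j$ modulo $2^r$, so it is regular.

Let $N=2^r+1$. For $x\in X_n$ choose $0\le i_x<2^r$ with $\pi_n\psi(i_x)=x$, and put $w_x=ba^{i_x}ba^{N-i_x}b$. Since $N\equiv1\pmod{2^r}$, we have $\varphi_n(w_x)=x$. If $uv\neq\varepsilon$, then $uw_xv$ is not special. This proves (1).

For (2), suppose that the map is not constant. Then $u\,h(w_x)\,v$ is special for some $x$. This word has exactly three letters $b$, while $w_x$ has $N\ge5$ letters $a$. So $h(a)=a^\ell$ for some $\ell\ge0$. If also $h(b)\in a^*$, the word would not depend on $x$, so $h(b)$ contains $b$. The three copies of $h(b)$ then account for all letters $b$. A special word begins and ends with $b$, so $u=v=\varepsilon$ and $h(b)=b$. Thus for every $x$ the word is $ba^{\ell i_x}ba^{\ell(N-i_x)}b$, and $\ell$ is odd. Its value under $\varphi$ is $\psi(\ell i_x/\ell N)=\varphi(w_x)$, so the map is the identity.
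\end{proof}

\begin{lemma}\label{lem:separate}
Let $O$ be entropic and based. Let $c\colon X_1\to O$ be a map such that no induced map $X_n\to O$ is a morphism. There are a map $\varphi$ as above and a local variety $V$ over $\Sigma$ such that:
\begin{enumerate}
\item $p\varphi_n\in V$ for all $n$ and all morphisms $p\colon X_n\to O$, but $c\varphi_1\notin V$;
\item if the data form a $k$-defect, then $c\varphi_1\in V^{(k)}$.
\end{enumerate}
If $O$ is reflexive, has no operations and has at least two elements, then $V$ can be chosen as a component of a variety of languages.
\end{lemma}
\begin{proof}
The sets of loops of the $X_n$ form an inverse system of nonempty finite sets, so $X_\infty$ has a loop $z$. Take $\varphi$ from Lemma~\ref{lem:rigid}, and identify regular maps with recognisable languages by Proposition~\ref{prop:words}. Let $V_n$ be the least local variety containing $p\varphi_n$ for all morphisms $p\colon X_n\to O$. The $V_n$ form an increasing chain. Let $V$ be their union.

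Consider the regular maps $L$ such that $x\mapsto L(uw_xv)$ is a morphism $X_n\to O$ for all words $u,v$. They form a local variety $W_n$. It contains every $p\varphi_n$, by Lemma~\ref{lem:rigid}(1) and because $\pi_nz$ is a loop. It does not contain $c\varphi_1$, because $x\mapsto c\varphi_1(w_x)$ is the map induced by $c$ on $X_n$. Since $V_n\subseteq W_n$, this proves (1).

In the reflexive case without operations, let $V_n$ instead be the least \emph{variety} containing the $p\varphi_n$. Let $W_n$ consist of the regular maps $L\colon\Delta^*\to O$ such that $x\mapsto L(u\,h(w_x)\,v)$ is a morphism for all $h\colon\Sigma^*\to\Delta^*$ and $u,v\in\Delta^*$. This is a variety. It contains the $p\varphi_n$ by Lemma~\ref{lem:rigid}(2), since all constant maps are now morphisms. The argument for (1) is unchanged, and we let $V$ be the component of $\bigcup_nV_n$ at $\Sigma$.

For (2), write $V=\Rec(P)$, and embed $X_n$ into some $O^d$ by $\tup{p_1,\dots,p_d}$. The languages $p_j\varphi_n$ are recognised by a single member of $P$. Hence there is a continuous morphism $\theta_n\colon X_P\to O^d$ that agrees with $\varphi_n$ on words. The words generate a dense substructure of $X_P$. So $\theta_n$ takes values in $X_n$, and the $\theta_n$ are compatible with the connecting maps. They induce a continuous morphism $\theta\colon X_P\to X_\infty$. Then $c\pi_1\theta$ is a continuous $k$-morphism extending $c\varphi_1$.
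\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
Let $\widehat{F\Sigma}\epito X=\Lim_jM_j$ be an object of $\PF$, and let $h_j\colon F\Sigma\to M_j$ be the induced morphisms. The quotients $\im(h_j)$ form a directed set. Let $P$ be the ideal they generate. Then $X_P$ is the limit of the images of the $h_j$. This is a closed substructure of $X$ containing the dense image of $F\Sigma$, so it equals $X$. Hence $\Lim$ is surjective on objects.

Suppose that $O$ has no defect, and that $\widehat f$ descends to a continuous morphism $X_P\to X_Q$. For $L\in\Rec(Q)$ we get $Lf\in\Rec(P)^{(\infty)}=\Rec(P)$ by Lemma~\ref{lem:hull}. By Theorem~\ref{thm:main}, $f$ is a morphism $(\Sigma,P)\to(\Delta,Q)$. So $\Lim$ is full, and taking $f=\mathrm{id}$ shows that it is injective on objects. It is faithful because it lies over $\Free$.

Finally, suppose that $O$ is entropic and based and has a defect. The structures in a defect are nonempty, since an empty map is a morphism. Lemma~\ref{lem:separate} gives $V\ne V^{(\infty)}$, and Lemma~\ref{lem:hull} shows that their local pseudovarieties have the same limit.
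\end{proof}

\subsection*{Proof of Theorem~\ref{thm:bounded}}
A defect is a $k$-defect for every $k$, so the first claim follows from Lemma~\ref{lem:compact}. Now let $O$ be injective and not bounded. We construct a defect.

(a) For each $k\ge2$ choose $Y_k\in\D_f$ and a $k$-morphism $c_k\colon Y_k\to O$ that is not a morphism, with $|Y_k|$ minimal. Then $c_k$ is a morphism on every proper substructure. A member of $\D_f$ is determined by its underlying set and its set of morphisms to $O$. So there are only finitely many pairs $(Y,c)$ of each size, up to isomorphism. No pair can occur for infinitely many $k$, and therefore $|Y_k|\to\infty$.

(b) We claim that for each $n\ge2$ there is a number $d_n$ with the following property. For all large $k$ there is a morphism $g_{k,n}\colon Y_k\to O^{d_n}$ such that, on any $n$ elements of $Y_k$, the map $c_k$ agrees with some component of $g_{k,n}$.

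An $n$-generated member of $\D_f$ has at most $\beta=|O|^{|O|^n}$ elements. For large $k$ we can pick $\beta+1$ elements of $Y_k$ and separate them by $(\beta+1)^2$ morphisms to $O$. This gives a quotient $e\colon Y_k\epito Z\subseteq O^{(\beta+1)^2}$ with $|Z|>\beta$. The number of substructures of $Z$ is bounded by a number $d_n$ independent of $k$. For each nonempty proper substructure $Z'$ of $Z$, the restriction of $c_k$ to $e^{-1}[Z']$ is a morphism by (a). By injectivity it extends to a morphism $Y_k\to O$. Take these extensions, with repetitions if necessary, as the components of $g_{k,n}$. Since $Z$ is not $n$-generated, any $n$ elements of $Y_k$ lie in some $e^{-1}[Z']$. This proves the claim.

(c) For large $k$, let $X_{k,n}\subseteq O^{d_2+\dots+d_n}$ be the image of $\tup{g_{k,2},\dots,g_{k,n}}$. The claim for $n=2$ shows that $c_k=c_k'g_{k,2}$ for a map $c_k'\colon X_{k,2}\to O$. For fixed $n$, the pair $(X_{k,n},c_k')$ takes only finitely many values. Hence there are infinite sets $I_2\supseteq I_3\supseteq\cdots$ of indices such that this pair has a constant value $(X_n,c)$ for $k\in I_n$. The coordinate projections give quotients $X_2\twoheadleftarrow X_3\twoheadleftarrow\cdots$.

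For $k\in I_n$, the map $X_n\to O$ induced by $c$ composes with $Y_k\epito X_n$ to give $c_k$. So it preserves the operations and is not a morphism. By (b), it agrees with a coordinate projection on any $n$ elements, so it is an $n$-morphism. As $n$ is arbitrary, the induced map on the limit is a morphism. This is a defect.\qed

\subsection*{Proofs for Example~\ref{ex:sharp}}
(1) Let $X$ be a substructure of $O^d$ with $d\geq1$, and let $c\colon X\to O$ be a $3$-morphism. We show that $c$ preserves $R_n$ for all $n\ge d$. If $(y_I)_I$ satisfies $R_n$ in $X$, then $c(y_I)=\bigwedge_{i\in I}c(y_{\{i\}})$. In each of the $d$ coordinates some $y_{\{i\}}$ vanishes. So $y_I=0$ for some $I$, and hence $c(y_{\{i\}})=0$ for some $i$. Thus $(c(y_I))_I\in R_n$.

Given a supposed defect, Lemma~\ref{lem:compact}(1) provides a stage at which $c$ is a $3$-morphism. At that stage only finitely many relations fail to be preserved. By the same lemma, they are all preserved at a later stage. So there is no defect.

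Now let $X$ consist of the zero function and the functions $y_I=\bigwedge_{i\in I}x_i$ on $\{0,1\}^{n^2+1}\setminus\{(1,\dots,1)\}$. Put $c(0)=0$ and $c(y_I)=1$. Then $c$ does not preserve $R_n$. Any $n$ elements of $X$ involve at most $n^2$ variables, so $c$ agrees on them with evaluation at some point. Hence $c$ is an $n$-morphism, and $O$ is not bounded.

(2) For $n\ge2$, let $X_n\subseteq O^n$ consist of the two constant tuples $\bar0,\bar1$ and the unit vectors $e_1,\dots,e_n$. The connecting maps delete the last coordinate. Let $c$ be the characteristic function of $\bar1$. On $X_n$ it does not preserve $Q_n$, as the tuple $(\bar0,\bar1,e_1,\dots,e_n)$ shows. In the limit, a tuple satisfying $Q_m$ starts with $\bar0,\bar1$ and has $\bar1$ among its last $m$ entries. So $c$ is a morphism on the limit, and we have a defect.

If $Q_m(x,y,\dots)$ holds in a $\D$-monoid $M\in\D_f$, then so do $Q_m(xy,yy,\dots)$ and $Q_m(xx,xy,\dots)$. A morphism $M\to O$ would send $xy$ to both $0$ and $1$. So there is none, and $M\cong\one$. In all other $M$ the relations are empty, and every map $M\to O$ is a morphism. Hence $V^{(\infty)}=V$ for all $V$, which is all that the proof of Theorem~\ref{thm:lim} needs.\qed

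\subsection*{Proof of Theorem~\ref{thm:reiterman}}
Let $\V$ be a pseudovariety with section $(P_\Sigma)$ and variety of languages $(V_\Sigma)$. An identity over $\Sigma$ is satisfied by all members of $\V$ iff its image in $X_{P_\Sigma}$ is true. The map $\widehat{F\Sigma}\epito X_{P_\Sigma}$ is a topological quotient. So a recognisable language $L$ over $\Sigma$ lies in $V_\Sigma^{(k)}$ iff $R(\widehat Lt_1,\dots,\widehat Lt_m)$ holds for all identities $R(t_1,\dots,t_m)$ of $\V$ over $\Sigma$ with $m\le k$.

For $M\in\D_f$, the morphisms $M\to O$ jointly reflect equality and all relations. Hence a $\D$-monoid $M\in\D_f$ satisfies all identities of $\V$ of arity at most $k$ iff every language it recognises lies in $(V_\Sigma^{(k)})$. By Lemma~\ref{lem:hull} and Theorem~\ref{thm:main}, these $M$ form the pseudovariety corresponding to $(V_\Sigma^{(k)})$. Therefore $\V$ is definable by identities of arity at most $k$ iff $V_\Sigma=V_\Sigma^{(k)}$ for all $\Sigma$. The two claims now follow from Lemmas~\ref{lem:hull} and~\ref{lem:separate}.\qed

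\subsection*{Proof of Proposition~\ref{prop:ES}}
Let $N\in\V$ and $M\notin\V$, and choose $e\colon F\Sigma\epito M$. Let $e'$ be the join of the quotients $\im(h)$ over the finitely many $h\colon F\Sigma\to N$. The codomain of $e'$ lies in $\V$, so $e\not\le e'$. Hence some equation or relation between elements of $F\Sigma$ is true under $e'$ and false under $e$. It is an identity satisfied by $N$ and not by $M$.

There are only countably many $\D$-monoids in $\D_f$, up to isomorphism. List those in $\V$ as $N_1,N_2,\dots$ and the others as $M_1,M_2,\dots$, allowing repetitions. (If there are no others, use trivial identities.) For all $j\le n$ choose an identity satisfied by $N_1\times\dots\times N_n$ and not by $M_j$. Each $N_i$ satisfies all but finitely many of these identities, and each $M_j$ violates infinitely many.\qed

\subsection*{Proof of Theorem~\ref{thm:count}}
By Proposition~\ref{prop:geiger}, $G$-varieties are closed under the closure operations of $O_G$. Suppose that $g\colon X\to O$, with $X\subseteq O_G^d$, is not a morphism. As $G$ contains the constants, $O_G$ is reflexive. Apply Lemma~\ref{lem:separate} to the constant sequence $X_n=X$ and $c=g$. It gives a $G$-variety containing the coordinates of $\varphi_1$ but not $g\varphi_1$. This variety is not closed under $g$.

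So two sets containing the constants define the same varieties iff they have the same closure operations. For total operations this means, by Proposition~\ref{prop:geiger}, that they generate the same clone. By Post's classification~\cite{Post}, exactly seven clones on $\{0,1\}$ contain both constants. They are generated by the constants together with one of
\[
\emptyset,\quad\{\neg\},\quad\{\vee\},\quad\{\wedge\},\quad\{\oplus\},\quad\{\vee,\wedge\},\quad\{\vee,\neg\}.
\]
For $|O|\ge3$ there are $2^{\aleph_0}$ clones containing all constants~\cite{ADH}.

That there are continuum many partial boolean clones is known~\cite{AV}; here is a family that suits our purpose. For a set $\Pi$ of primes, let $G_\Pi$ consist of the partial boolean operations induced by affine forms with coefficients in $\mathbb Z[1/p:p\in\Pi]$. For a prime $p$, let $A_p\subseteq\{0,1\}^{p+1}$ consist of the zero vector and the vectors with exactly $p$ ones. Let $g_p=(x_1+\dots+x_{p+1})/p$ on $A_p$. The set $A_p$ affinely spans $\mathbb Q^{p+1}$, so $g_p\in G_\Pi$ iff $p\in\Pi$. The members of $G_\Pi$ with domain $A_p$ form a $G_\Pi$-invariant relation containing the projections. Hence $g_p$ is a closure operation of $O_{G_\Pi}$ iff $p\in\Pi$. Distinct sets $\Pi$ thus give distinct notions. The upper bound holds because there are only countably many partial operations.\qed

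\subsection*{Proof of Theorem~\ref{thm:finite}}
The centraliser of a set of operations is the clone of all operations commuting with them. Burris and Willard~\cite{BW} proved that a finite set carries only finitely many centralisers.

As in the proof of Proposition~\ref{prop:predual}, the duality identifies the Lawvere theory of $\C$ with the full subcategory of $\D$ on the finite powers of $O_\D$. So $\C$ is determined, as a concrete category, by the sets $\D(O_\D^m,O_\D)$ for $m\ge0$. For $m\ge1$ these form the centraliser of the operations of $O_\D$, intersected in the ordered case with the clone of monotone operations. For $m=0$ we get a subset of $O_\D$. There are finitely many centralisers, orders and subsets on an $n$-element set, hence finitely many possibilities for $\C$.

Given $\C$, there are finitely many possibilities for $O_\C$, since it is a quotient of the finite algebra $\Phi n$. Finally, $\D$ is the free completion of the dual of the category of finite $\C$-algebras under filtered colimits. Its forgetful functor is the extension of $\C(-,O_\C)$ that preserves these colimits. So $\D$ is determined by $\C$ and $O_\C$.\qed

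\subsection*{Proof of Theorem~\ref{thm:NU}}
(a) By Proposition~\ref{prop:words}, the underlying topological monoid of $\widehat{F\Sigma}$ is the ordinary free profinite monoid. A finite $O_G$-monoid satisfies an identity iff all languages it recognises do. The languages satisfying a set of identities form a $G$-variety. By Theorem~\ref{thm:G}, a $G$-variety is therefore defined by a set of identities iff its pseudovariety is.

(b) Suppose first that $G$ contains all constants. We show that $O_G$ is $k$-bounded iff $(O,G)$ has a $(k+1)$-ary near-unanimity term operation.

Let $A\subseteq O^{k+1}$ consist of the tuples in which at least $k$ entries agree, and let $c\colon A\to O$ return the prevailing value. On any $k$ tuples $c$ agrees with a projection, so it is a $k$-morphism. If $O_G$ is $k$-bounded, then $c$ extends to a term operation by Proposition~\ref{prop:geiger}.

Conversely, assume that there is such a term operation. By the Baker--Pixley theorem~\cite{BP}, a tuple belongs to a $G$-invariant relation as soon as each of its projections to at most $k$ coordinates belongs to the corresponding projection of the relation. Let $c\colon X\to O$ be a $k$-morphism with $\emptyset\neq X\subseteq O^d$, and let $R\subseteq O^X$ consist of the restrictions of term operations. The projection of $R$ to at most $k$ points of $X$ is an invariant relation which these points satisfy. Since $c$ preserves it, $c\in R$. So $c$ is a morphism.

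The structure $O_G$ is reflexive and injective. Thus (a), Lemma~\ref{lem:compact} and Theorems~\ref{thm:bounded} and~\ref{thm:reiterman} prove the following. All $G$-varieties are definable in arity at most $k$ iff there is a $(k+1)$-ary near-unanimity term operation. They are all definable iff there is one of some arity.

(c) Now let $G$ be arbitrary. For a nonempty subalgebra $B$, let $G_B$ consist of the restrictions of $G$ to $B$ and the constants of $B$. Let $V$ be a $G$-variety, and let $B$ be the set of all values of its members. Taking a derivative and then a preimage under an erasing morphism shows that $V$ contains all constant maps with values in $B$. Hence $B$ is a subalgebra. If $|B|\le1$, then $V$ is defined by the unary identity $B(\varepsilon)$, which says that all values lie in $B$. Otherwise $V$ is a $G_B$-variety. Conversely, every $G_B$-variety is a $G$-variety with set of values $B$.

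Every $G_B$-invariant relation is $G$-invariant. If $V$ satisfies $R(t_1,\dots,t_m)$ with $R$ $G$-invariant, then $R$ contains the constant tuples over $B$. So $R\cap B^m$ is $G_B$-invariant, and it gives an equivalent identity for $B$-valued maps. Using $B(\varepsilon)$, we see that for $2\le k\le\infty$ the variety $V$ is definable in arity at most $k$ over $G$ iff it is so over $G_B$.

Both claims now follow from (b), applied to each $(B,G_B)$ with $|B|\ge2$. A one-element subalgebra has near-unanimity polynomials of all arities at least $3$.\qed

\subsection*{Proof of Theorem~\ref{thm:nonlf}}
Both statements are instances of Theorem~\ref{thm:main} and Proposition~\ref{prop:S}. In (2), the $\D$-monoids are the associative unital $R$-algebras, and languages are series $\Sigma^*\to R$. It remains to identify the recognisable series. A series with a linear representation of dimension $d$ is recognised by a subalgebra of $R^{d\times d}$. Conversely, a recognisable series lies in some $\Rec(e)$, which is a finitely generated module of series closed under derivatives. Membership in such a module is equivalent to having a linear representation, and hence to rationality~\cite[Chapter~1]{BR}.\qed

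\end{document}
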